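# Connected components in the intersection of two non-open, non-opposite Schubert cells in $SL_n(\mathbb R)/B$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intersection of two open opposite real Schubert cells has $3\cdot2^{n-1}$ connected components for $n\ge6$. We prove that this remains true when the cells are not open and the flags are not opposite, provided that the degenerations involve at most $n/3-2$ indices. This covers all degenerations of total codimension at most $(n-9)/12$, and the intersections in question may be singular. We also prove that counting the components is $\#P$-hard once total codimension $n^{1+\varepsilon}$ is allowed.

## §1. Introduction and results

Intersections of two Schubert cells lie behind the structure constants of Hecke algebras and the $R$-polynomials of Kazhdan and Lusztig. The count of their real components began with the intersection $U^n$ of two open opposite cells. B. Shapiro, M. Shapiro and A. Vainshtein [SSV1] proved that the components of $U^n$ correspond to the orbits of a group generated by transvections over $\mathbb F_2$; see also Rietsch [R]. They then showed that there are $3\cdot 2^{n-1}$ orbits for $n\ge 6$ [SSV2]. Their stated long-term aim was the case of two arbitrary cells, which is the subject of this paper.

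Let $Fl_n=SL_n(\mathbb R)/B$ be the manifold of complete flags. We also write it as $GL_n(\mathbb R)/B$, where $B$ is the group of upper triangular matrices. Put $\operatorname{pos}(aB,bB)=w$ if $a^{-1}b\in BwB$. Given $u,v,w\in S_n$, fix flags $f,g$ with $\operatorname{pos}(g,f)=w$ and set
$$U(u,v,w)=\{F\in Fl_n:\ \operatorname{pos}(f,F)=u,\ \operatorname{pos}(F,g)=v\}.$$
Every intersection of two Schubert cells has this form. In particular $U^n=U(w_0,w_0,w_0)$, where $w_0$ is the longest permutation.

The earlier component counts known to us assume that one of $u,v,w$ equals $w_0$. If two of them do, the components are described by Zelevinsky's theorem on double Bruhat cells [Z], and the orbits are enumerated in [SSVZ, Se]. If one does, the intersection is an open Richardson variety up to affine factors. It is then smooth and has a cluster structure [CGGLSS], so the method of [GSV] applies. In general $U(u,v,w)$ can be singular and reducible. It has a decomposition into simple strata [SSV3], but this does not tell us which strata are adjacent.

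Call an index $i\in\{1,\dots,n\}$ *free* if $i\ne n+1-i$ and neither $i$ nor $n+1-i$ occurs in an inversion of $w_0u$, $w_0v$ or $w_0w$. Let $m$ be the number of indices that are not free. The *total codimension* of the triple is
$$d=\ell(w_0u)+\ell(w_0v)+\ell(w_0w).$$

For $n\ge3$ the universal covering $\operatorname{Spin}(n)\to Fl_n$ has $2^n$ sheets. Fix a lift of each of the two cells. Over a point of $U(u,v,w)$ the two lifts differ by a deck transformation, which we call the *spin invariant* of the point. This locally constant function was used by Alves and Saldanha [AS].

**Main Theorem.** *If $n\ge 3m+6$, then $U(u,v,w)$ has exactly $3\cdot2^{n-1}$ connected components. One can single out $2^{n-1}$ contractible components so that the spin invariant takes each of its $2^n$ values on exactly one of the remaining components.*

Nothing is assumed about the behaviour of $u,v,w$ on the non-free indices. The hypothesis is sharp up to its additive constant, since the assertion about the spin invariant fails for $n<3m$ (see 6.1). The obvious bound $m\le 4d+1$ gives the following.

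**Corollary.** *If $d\le (n-9)/12$, then $U(u,v,w)$ has exactly $3\cdot 2^{n-1}$ connected components.*

One would like a formula valid for all triples. Our second result shows that there is no efficient one, even slightly beyond the linear range, unless all $\#P$ functions are computable in polynomial time.

**Hardness Theorem.** (a) *Let $\mathcal P$ be a poset on $r$ elements that is the intersection of three linear orders. There are explicit $u,v,w\in S_{7(r+1)}$ such that $U(u,v,w)$ has exactly*
$$2^{6(r+1)}\sum_{A}2^{|A|}$$
*connected components, where $A$ runs over the antichains of $\mathcal P$.*

(b) *For every fixed $\varepsilon>0$, computing the number of connected components of $U(u,v,w)$ is $\#P$-hard under Turing reductions, even for triples with $d\le n^{1+\varepsilon}$.*

In §2 we replace triples of flags by closed galleries and collect all the degenerations in one block. In §3 we treat a class of smooth varieties by the sign transition method of [SSV1]. The main step is §4, where we show that two such smooth charts determine the components of the singular intersection, and glue them. The Hardness Theorem is proved in §5.

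## §2. Closed galleries and the first reduction

**2.1. Galleries.** Put $x_i(t)=1+tE_{i,i+1}$ and $y_i(t)=1+tE_{i+1,i}$, and identify permutations with their matrices. A *gallery* of type $\beta=s_{i_1}\cdots s_{i_l}$ is a sequence of flags $f_0,\dots,f_l$ with $\operatorname{pos}(f_{k-1},f_k)=s_{i_k}$. The galleries starting at $B$ form an affine space:
$$f_k=x_{i_1}(z_1)s_{i_1}\cdots x_{i_k}(z_k)s_{i_k}B,\qquad z\in\mathbb R^l. \tag{1}$$

A gallery of reduced type is determined by its ends. Hence 2-moves and 3-moves (*braid moves*) on $\beta$ induce homeomorphisms of spaces of galleries that fix the ends. We therefore regard $\beta$ as a positive braid, and a permutation as the braid of its reduced words. The braid of $w_0$ is the half twist $\Delta$.

Let $Y(\beta)$ be the space of galleries of type $\beta$ that begin and end at a fixed flag. Then
$$Y(uvw)\cong U(u,v,w)\times\mathbb R^{\ell(w)}.$$

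**2.2. Spin classes.** The fiber of $\operatorname{Spin}(n)\to Fl_n$ over $B$ is a group $Q$ of order $2^n$. It is generated by the Clifford products $q_i=e_ie_{i+1}$. We have $q_i^2=-1$, and any two of the $q_i$ commute or anticommute.

Let $\operatorname{pos}(f,f')=s_i$ and let $a$ be a lift of $f$. There is a unique $\theta\in(0,\pi)$ such that $a\exp(\theta q_i/2)$ is a lift of $f'$. This *transport* is a bijection from the lifts of $f$ to those of $f'$, and it depends continuously on $(f,f')$.

Two galleries of the same type with the same ends are in the same *spin class* if they transport a lift of $f_0$ to the same lift of $f_l$. Equivalently, join them by a path in the affine space of galleries starting at $f_0$; they are in the same class if and only if the last flag traces a contractible loop. It follows that spin classes are preserved by braid moves, by the action of $GL_n(\mathbb R)$, and by adding a common first or last step.

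On $U(u,v,w)\subset Y(uvw)$ the spin classes are the level sets of the spin invariant. Indeed, transport from $f$ and inverse transport from $g$ give lifts of the two cells.

**2.3. Lemma.** *There is a homeomorphism $Y(s_i\beta)\cong Y(\beta s_i)$ that preserves the partition into spin classes.*

*Proof.* The group $x_i(\mathbb R)$ acts simply transitively on the flags in position $s_i$ with $B$. So $Y(s_i\beta)$ is the product of $\mathbb R$ and the space of galleries of type $\beta$ from $s_iB$ to $B$. Likewise $Y(\beta s_i)$ is the product of $\mathbb R$ and the space of such galleries from $B$ to $s_iB$. Left multiplication by $s_i$ identifies the two spaces. ∎

We call the passage from $s_i\beta$ to $\beta s_i$ a *cyclic shift*. Put
$$p=\frac{n-m}2,\qquad H_j=s_js_{j+1}\cdots s_{n-j}\cdots s_{j+1}s_j,\qquad H=H_1\cdots H_p .$$
The braid $H_j$ commutes with all braids on the strands $j+1,\dots,n-j$. As a permutation, $H$ fixes the middle $m$ indices and sends every other index $i$ to $n+1-i$.

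**2.4. Lemma.** *Braid moves and cyclic shifts bring $uvw$ to the form $\rho H^3$, where $\rho$ is a positive braid on the middle $m$ strands.*

*Proof.* Cut $\{1,\dots,n\}$ into the free indices and the maximal intervals of non-free indices, say $k$ intervals in all. The sequence of their lengths is symmetric, and $w_0u$, $w_0v$, $w_0w$ preserve each interval. So each of the braids $u,v,w$ is obtained from the half twist $\Delta_k$ on $k$ strands by replacing the strands with bunches of parallel strands and inserting positive braids into the bunches. An inserted braid slides along its bunch. Hence braid moves and cyclic shifts of $\Delta_k^3$ can be carried out on $uvw$.

For $2i+2\le k$, the braid $s_is_{k-i}$ is an initial segment of $\Delta_k$ and commutes with it. Shifting it from the beginning of $\Delta_k^3$ to the end gives $\Delta_k^3$ again, but interchanges the bunches $i$ and $i+1$, and also their mirror images. In this way we move the free strands to the first $p$ and the last $p$ positions. Each copy of $\Delta_k$ then becomes $H$ times a positive braid on the middle strands, and $H$ commutes with such braids. ∎

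## §3. Sign transitions for braids containing two half twists

**3.1. Elementary regions.** Let $\gamma=s_{i_1}\cdots s_{i_l}$ be a word containing every letter, and take $c=w_0B$ as the base flag. The group $N_-$ of lower unitriangular matrices acts simply transitively on the flags transversal to $c$. Hence
$$Y(\Delta\gamma\Delta)\cong N_-\times \operatorname{Conf}(\gamma),$$
where $\operatorname{Conf}(\gamma)$ is the open set of galleries (1) whose last flag is transversal to $c$. This is a double Bott–Samelson cell in the sense of [SW].

An *elementary region* $a$ of level $i$ is a pair $k<k'$ of consecutive occurrences of $s_i$ in $\gamma$. Its *nodes* are $k$, $k'$, and all $j$ between them with $|i_j-i|=1$. Let $\chi_a\in\mathbb F_2^l$ be the indicator of the set of nodes, and put
$$\lambda_a(\xi)=\xi_k+\xi_{k'},\qquad g_a(\xi)=\xi+\lambda_a(\xi)\chi_a .$$
These are the operators of [SSV1, 4.2]. The next lemma is known for reduced words [Z], and in general it is a form of the theorem of [GSV]. We include a direct proof.

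**3.2. Lemma.** *The galleries*
$$f_k=y_{i_1}(t_1)\cdots y_{i_k}(t_k)B,\qquad t\in(\mathbb R\setminus0)^l, \tag{2}$$
*form a dense open subset of $\operatorname{Conf}(\gamma)$. Two of its orthants lie in the same component if and only if their sign vectors $\xi\in\mathbb F_2^l$ lie in the same orbit of the group generated by the $g_a$. The orthant of a fixed vector is an entire component.*

*Proof.* Following Deodhar [D], stratify $\operatorname{Conf}(\gamma)$ by the permutations $w_k$ such that $f_k\in N_-w_kB$. The first and last of them are trivial. If $w_{k-1}s_{i_k}>w_{k-1}$, then one choice of $f_k$ gives $w_k=w_{k-1}s_{i_k}$ (an *ascent*), and all other choices give $w_k=w_{k-1}$. Otherwise every choice gives $w_k=w_{k-1}s_{i_k}$. So the codimension of a stratum is its number of ascents. The open stratum is (2). The strata of codimension one correspond to the elementary regions $a=(k,k')$, with $w_j=s_i$ for $k\le j<k'$.

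For such a region, change coordinates in (2). Put $\varepsilon=1/t_k$ and $\mu=t_k+t_{k'}$. Put $\tau_j=t_j/\varepsilon$ at the other nodes, and $\tau_j=t_j$ elsewhere. For $k<j<k'$, the matrix
$$\tilde y_j=y_i(t_k)\,y_{i_j}(t_j)\,y_i(-t_k)$$
is polynomial in $\varepsilon,\tau_j$ and equals $s_iy_{i_j}(\pm\tau_j)s_i$ at $\varepsilon=0$. If $y$ denotes the product of the first $k-1$ factors in (2), then
$$f_j=y\,\tilde y_{k+1}\cdots\tilde y_j\,x_i(\varepsilon)s_iB\qquad(k\le j<k'),$$
and the product of the first $k'$ factors is $y\,\tilde y_{k+1}\cdots\tilde y_{k'-1}y_i(\mu)$. These formulas extend to $\varepsilon=0$, where they parametrize the stratum of $a$ bijectively. So they define a chart on the set $\{\tau_j\ne0,\ \varepsilon\mu\neq1\}$.

For small $\varepsilon\neq0$ the numbers $t_k$ and $t_{k'}$ have opposite signs, and passing through $\varepsilon=0$ reverses the signs at the nodes. Thus the stratum joins exactly the pairs of orthants $\xi$, $g_a(\xi)$ with $\lambda_a(\xi)=1$. Strata of codimension at least two do not affect the components of a manifold.

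Finally, if a gallery has its first ascent at step $k$, then $t_k$ takes both signs arbitrarily close to it. So a component containing only one orthant coincides with that orthant. ∎

A vector is fixed when it is constant on the occurrences of each letter. The corresponding $2^{n-1}$ components of $Y(\Delta\gamma\Delta)$ will be called *thin*, and the others *thick*. The thin components are contractible. They are the translates of the component $\{t_1,\dots,t_l>0\}$ by the diagonal matrices with entries $\pm1$, which we call *sign matrices*.

We use the following result [SSVZ, Theorem 3.10]. *Let $\Omega$ be an alternating form on $\mathbb F_2^l$, and let $\chi_a$ be linearly independent vectors with span $W$. Suppose that the graph with edges $\Omega(\chi_a,\chi_b)=1$ is connected and has an induced subgraph $E_6$. Then the group generated by the transvections $\xi\mapsto\xi+\Omega(\xi,\chi_a)\chi_a$ has $2^{\,l-\dim W}\bigl(2+2^{\dim (W\cap\ker\Omega)}\bigr)$ orbits.*

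**3.3. Proposition.** *Let $n\ge6$. Suppose that $\gamma$ contains $H_1H_2H_3$ as a segment and contains $s_{n-1}$ only once. Then $Y(\Delta\gamma\Delta)$ has $2^n$ spin classes, and each contains exactly one thick component.*

*Proof.* We have $\lambda_a(\chi_b)=1$ in exactly two cases: when $a,b$ are consecutive regions of one level, and when they have adjacent levels and their endpoints interlace. This relation is symmetric and irreflexive. The $\chi_a$ are linearly independent because their first nodes differ, and so are the $\lambda_a$. Hence there is an alternating form with $\Omega(\cdot,\chi_a)=\lambda_a$. It satisfies $W\cap\ker\Omega=0$, and $\dim W=l-(n-1)$.

The regions have levels $1,\dots,n-2$. For $i\le n-3$, the word $H_1H_2$ has the subsequence $s_is_{i+1}s_is_{i+1}$, so some regions of levels $i$ and $i+1$ interlace. Thus the graph is connected.

The letters $s_2,s_3$ occur in $H_1H_2H_3$ in the order $2,3,3,2,2,3,3,2,3,\dots$ Let $a_1,\dots,a_4$ be the first four regions of level 3 in this segment, and $b_1,b_2$ the first two of level 2. They span the path $a_4,a_3,a_2,b_1,b_2$ with $a_1$ attached to $a_2$, which is $E_6$. So there are $3\cdot2^{n-1}$ orbits, and hence $2^n$ thick components. It remains to show that they meet $2^n$ spin classes.

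Fix a continuous lift $F\mapsto\hat F$ of the cell $N_-B/B$. The gallery (2) transports $\hat f_0$ to $\hat f_kr_k$ for some $r_k\in Q$. The circle of flags along which step $k$ moves has exactly one point outside this cell. Hence $r_k=r_{k-1}$ for one sign of $t_k$, and $r_k=r_{k-1}q_{i_k}$ for the other. So sign vectors correspond bijectively to subwords of $q_{i_1}\cdots q_{i_l}$, and spin classes correspond to the values of their products.

Mark three occurrences of $s_3$ and one occurrence of each other letter. Choose the subword arbitrarily at the unmarked positions. The $n-2$ single marks let us reach any class modulo $\langle q_3\rangle\cong\mathbb Z/4$. After moving to the right, each of the three remaining marks contributes $q_3^{\pm1}$, so together they let us reach any element of that class. Thus every element of $Q$ comes from at least $2^{l-n-1}$ sign vectors. Since $l\ge6n-21>2n$, not all of these vectors are fixed. ∎

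**3.4. Positive galleries.** Call a gallery *positive* if it is a $GL_n(\mathbb R)$-translate of a gallery (2) with all $t_k>0$. We use Lusztig's relations [L]:
$$y_i(a)y_i(b)=y_i(a+b),\qquad y_i(a)y_{j}(b)y_i(c)=y_{j}\!\left(\tfrac{bc}{a+c}\right)y_i(a+c)\,y_{j}\!\left(\tfrac{ab}{a+c}\right)\quad(|i-j|=1).$$
They show that braid moves preserve positivity.

They also let us shorten any segment of a positive gallery to a segment of reduced type with the same ends, so that the whole gallery stays positive. The resulting permutation depends only on the type of the segment. Positive galleries form an open set, so this permutation is the relative position of the ends of a generic gallery of that type.

**3.5. Lemma.** *For a point of $Y(\Delta\gamma\Delta)$ the following are equivalent:*

(i) *it lies in a thin component;*

(ii) *its final part, of type $\gamma\Delta$, is positive;*

(iii) *its initial part, of type $\Delta\gamma$, is positive.*

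*Proof.* Assume (i). After a translation fixing $c$, the part of type $\gamma$ is (2) with all $t_k>0$. Let $y$ be the full product in (2), and write $\Delta=s_{j_1}\cdots s_{j_N}$. The gallery continues through the flags $ys_{j_1}\cdots s_{j_k}B$.

Apply $b=x_{j_N}(1)\cdots x_{j_1}(1)$ to the gallery. The matrices $x_i(a)$ and $y_j(t)$ commute for $i\ne j$. For $a,t>0$ we have $x_i(a)y_i(t)=y_i(t')Dx_i(a')$, where $a',t'>0$ and $D$ is a positive diagonal matrix. So $b$ moves to the right through $y$, and all parameters stay positive.

Next, $x_{j_1}(a)s_{j_1}=y_{j_1}(1/a)\,b'$, where $b'$ is a diagonal matrix times an element of $x_{j_1}(\mathbb R)$. Since the word for $\Delta$ is reduced, $b'$ fixes all the flags $s_{j_2}\cdots s_{j_k}B$. Move $y_{j_1}(1/a)$ to the left through the remaining factors of $b$, and repeat with $j_2,\dots,j_N$. This proves (ii).

Conversely, the ends of a positive gallery of type $\gamma\Delta$ are transversal by 3.4. So the points satisfying (ii) form a continuous image of $\operatorname{Stab}(c)\times\mathbb R_{>0}^{\,l+N}$. This image is the union of the translates of one connected set by the sign matrices. It contains the thin components, and therefore equals their union.

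Reversing a gallery preserves both positivity and thinness, because $y_i(t)^{-1}$ is conjugate to $y_i(t)$ by $\operatorname{diag}(1,-1,1,\dots)$. This gives the equivalence with (iii). ∎

## §4. Reduction to two smooth charts

In this section $n\ge3m+6$, that is, $p\ge m+3$. By 2.3 and 2.4, it suffices to prove the Main Theorem for $Y(\beta)$ with $\beta=\rho H^3$. If $m=0$, then $\beta=\Delta^3$ and Proposition 3.3 applies. So let $m\ge1$.

**4.1. Two patches.** Let $I_1,I_2,I_3$ be three consecutive bunches of $m$ strands, with $I_2$ in the middle of $\{1,\dots,n\}$. Let $\sigma$ be the positive permutation braid that interchanges $I_1$ and $I_2$ and preserves the order inside each. Let $\delta_1$, $\delta_2$, $\delta$, $\delta'$ be the half twists on $I_1$, $I_2$, $I_1\cup I_2$, $I_2\cup I_3$, respectively. Put $\eta=H_1\cdots H_{p-m}\,\delta'$. Then
$$H=\sigma\eta\sigma,\qquad \Delta=H\delta_2=\delta_2H,\qquad \delta=\sigma\delta_1\delta_2=\delta_1\delta_2\sigma .$$
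The braid $\eta$ commutes with braids on $I_1$, and $\sigma$ carries braids on $I_1$ to braids on $I_2$ and back. Let $\rho_1$ be the copy of $\rho$ on $I_1$. Then
$$\beta=H\cdot\rho H\cdot H=\sigma\eta\,(\sigma\sigma)\,\rho_1\eta\,(\sigma\sigma)\,\eta\sigma .$$

We call the two segments in parentheses the *patches*. Let $\beta_1$, $\beta_2$, $\beta_{12}$ be obtained by replacing the first patch, the second patch, or both, by $\delta$. The braid $\rho^*=\delta_1\rho_1\delta_1^{-1}$ is positive, and the relations above give
$$
\begin{aligned}
\beta_1&=\Delta\cdot\delta_1\rho_1\eta\,(\sigma\sigma)\,\eta\sigma=\Delta\cdot\rho^*\eta\sigma\cdot\Delta,\\
\beta_2&=\sigma\eta\,(\sigma\sigma)\,\rho_1\eta\delta_1\cdot\Delta=\Delta\cdot\sigma\rho^*\eta\cdot\Delta,\\
\beta_{12}&=\Delta\cdot\delta_1\rho_1\eta\delta_1\cdot\Delta .
\end{aligned}\tag{3}
$$
Since $p-m\ge3$, Proposition 3.3 applies to all three braids.

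**4.2. Generic patches.** Call a gallery of type $\sigma\sigma$ *generic* if its ends are in position $\delta$. For a matrix $M$ with $m$ columns and at least $m$ rows, let $\varphi(M)$ be the product of its lower left corner minors of orders $1,\dots,m$.

Up to translation, a gallery of type $\sigma\sigma$ is $(\sigma B,\ B,\ b\sigma B)$ with $b\in B$. Let $M$ be the block of $b$ in rows $I_1$ and columns $I_2$. Then
$$\text{the gallery is generic}\iff\varphi(M)\ne0. \tag{4}$$
Indeed, the Bruhat cell of $\sigma^{-1}b\sigma$ is determined by its block on $I_1\cup I_2$. Multiplying this block and $M$ by upper triangular matrices, we may assume that it is $\left(\begin{smallmatrix}1&0\\M&1\end{smallmatrix}\right)$. Its lower left minors of orders $k$ and $2m-k$ equal, up to sign, the lower left minor of $M$ of order $k$.

Let $K$ be the space of generic galleries of type $\sigma\sigma$ with both ends fixed. By (4), $K$ agrees up to affine factors with the open Bruhat cell of $GL_m(\mathbb R)$. So its components are contractible.

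Let $O_1,O_2\subset Y(\beta)$ be the open sets where the first, respectively the second, patch is generic.

**4.3. Proposition.** *The inclusion $O_1\cup O_2\subset Y(\beta)$ induces a bijection on connected components.*

*Proof.* **Coordinates.** Take $c=HB$ as the base flag, and use blocks of sizes $p,m,p$. Let $L$ be the group of lower unitriangular matrices with identity middle block. It acts simply transitively on the flags in position $H$ with $c$. So $Y(\beta)\cong L\times Y'$, where $Y'$ consists of the galleries of type $\sigma\rho_1\eta\sigma$ that start at $B$ and end in $LB/B$.

Apply (1) to this type. The letters of $\rho_1$ contribute a matrix $R=R(z)\in GL_m(\mathbb R)$. The remaining letters move $I_1$ as a bunch, so $R$ normalizes the unipotent group that parametrizes them and can be moved to the right. Hence the galleries of type $\sigma\rho_1\eta\sigma$ starting at $B$ are parametrized by $z$ and a matrix $X\in L^{\mathsf T}$. With $J$ the antidiagonal permutation matrix, write
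$$X=\begin{pmatrix}X_1&P&AJ\\0&1&CJ\\0&0&X_2\end{pmatrix},\qquad 
G=XH\operatorname{diag}(1,R,1)=\begin{pmatrix}A&PR&X_1J\\C&R&0\\X_2J&0&0\end{pmatrix}.$$
The flag after the first $\sigma$ is $X\sigma B$, the flag before the last $\sigma$ is $G\sigma B$, and the last flag is $GB$.

We have $G\in LB$ if and only if all leading principal minors of $G$ are nonzero and the Schur complement $R-CA^{-1}PR$ is upper triangular. Use the $p\times m$ matrix $T=A^{-1}PR$ as a coordinate in place of $P$. Then $Y'$ is an open subset of the variety
$$(CT)_{ij}=R_{ij}(z),\qquad 1\le j<i\le m, \tag{5}$$
in the variables $z,X_1,X_2,A,C,T$.

The first patch is $(\sigma B,\ B,\ X\sigma B)$, so it is generic when $\varphi(P)\neq0$. Write $G=ab$ with $a\in L$ and $b\in B$. The second patch is the translate by $a$ of $(b\sigma B,\ B,\ \sigma B)$. The blocks of $b$ satisfy $b_{12}=b_{11}T$, and $b_{11}$ is upper triangular. So this patch is generic when $\varphi(T)\ne0$. We must therefore show that the set $\{\varphi(P)=\varphi(T)=0\}$ can be deleted from $Y'$ without changing the components.

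**Removing the singularities.** Let $Y'_j\subset Y'$ be the open set where the first $j$ columns of $T$ are linearly independent, so that $Y'_0=Y'$. We claim that $Y'_j\subset Y'_{j-1}$ induces a bijection on components.

For $y\in Y'_{j-1}$, let $E(y)\subset\mathbb R^p$ be the common kernel of the rows $j+1,\dots,m$ of $C$. Then
$$\dim E(y)\ge p-m+j\ge j+1 .$$
Write $y+\xi$ for the result of adding $\xi\in E(y)$ to the $j$th column of $T$. This preserves (5), so $y+\xi\in Y'_{j-1}$ for small $\xi$. Moreover, $y+\xi\in Y'_j$ unless $\xi$ lies in an affine subspace of dimension at most $j-1$. The small $\xi$ outside this subspace form a nonempty connected set, and so determine a component $\Theta(y)$ of $Y'_j$.

The function $\Theta$ is locally constant. Indeed, let $y_\nu\to y$. After passing to a subsequence, the spaces $E(y_\nu)$ converge to a subspace $E\subset E(y)$ of dimension at least $j+1$. Choose a small $\xi\in E$ with $y+\xi\in Y_j'$, and choose $\xi_\nu\in E(y_\nu)$ tending to $\xi$. Components of a semialgebraic set are open in it, so $y_\nu+\xi_\nu\in\Theta(y)$ for large $\nu$. Hence $\Theta(y_\nu)=\Theta(y)$.

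The set $\Theta(y)$ lies in the component of $y$ in $Y'_{j-1}$, and it contains $y$ if $y\in Y'_j$. So $\Theta$ inverts the map on components, which proves the claim.

**The smooth part.** On $Y'_m$ the equations (5) are independent linear conditions on $C$. So $Y'_m$ is a manifold, and its projection to $(z,A,T)$ is a submersion. Since $T$ has rank $m$ and $P=ATR^{-1}$, the map to $(P,T)$ is also a submersion. Hence the closed set $\{\varphi(P)=\varphi(T)=0\}$ has codimension at least two in this manifold and can be deleted. ∎

**4.4. The two charts.** Forgetting the interior of the first patch gives a bundle $O_1\to Y(\beta_1)$ with fiber $K$. It is pulled back from the affine space of initial segments of type $\sigma\eta\delta$. So it is trivial, and the component $\kappa$ of $K$ attached to a gallery depends only on the initial segment of that gallery. We call $\kappa$ the *label*. In the same way we obtain
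$$O_1\cong Y(\beta_1)\times K,\qquad O_2\cong Y(\beta_2)\times K,\qquad V_1\cong V_2\cong Y(\beta_{12})\times K,$$
where $V_i\subset Y(\beta_i)$ is the open set on which the remaining patch is generic.

In each of these four products, fix a component of $K$. Then two points lie in the same spin class if and only if their projections do. To see this, lift a path of galleries joining the projections and apply the criterion of 2.2; the loop of last flags is the same for both paths.

Call a component of $O_i$ thin or thick according to its projection to $Y(\beta_i)$. By Proposition 3.3, each spin class of $Y(\beta)$ contains exactly one thick component of $O_1$ with a given label. There are $2^n$ such classes, and each also contains a thick component of $O_2$.

**4.5. Lemma.** *For $i=1,2$, every thin component of $Y(\beta_i)$ is a component of $V_i$. Projection gives a bijection from these components to the thin components of $Y(\beta_{12})$.*

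*Proof.* Take a point of a thin component of $Y(\beta_1)$. By Lemma 3.5, its part after the first $\Delta$ in (3) is positive. By 3.4, the remaining patch is generic, and this part stays positive when the patch is replaced by $\delta$. By Lemma 3.5 again, the resulting point of $Y(\beta_{12})$ is thin.

We thus get a map between two sets of $2^{n-1}$ thin components. It commutes with the sign matrices, which act transitively on both sets, so it is bijective. For $\beta_2$, use the part before the last $\Delta$. ∎

In particular, every other component of $V_i$ lies in a thick component of $Y(\beta_i)$.

**4.6. Proof of the Main Theorem.** The set $O_1\cap O_2$ is the fiber product of the trivial bundles $V_1$ and $V_2$ over $Y(\beta_{12})$. Its components are therefore the pairs $(\mathcal C_1,\mathcal C_2)$ of components of $V_1$ and $V_2$ that lie over the same component of $Y(\beta_{12})$. If $\mathcal C_i$ is a thin component of $Y(\beta_i)$, then the pair is a thin component of $O_i$, and all thin components of $O_i$ arise in this way. Otherwise the pair lies in a thick component of $O_i$.

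By Lemma 4.5, there are exactly $2^{n-1}$ pairs with both members thin. Each is a component of both $O_1$ and $O_2$, and hence of their union. Each is contractible, being the product of a thin component of $Y(\beta_{12})$ and two components of $K$. Every other thin component of one chart lies in a thick component of the other chart.

It remains to show that the thick components within one spin class are joined to each other. Let $\mathcal D$ be a thick component of $O_2$, lying over a thick component $\mathcal C$ of $Y(\beta_2)$. Let $\kappa$ be any label for the first patch. By 3.3 and 4.4, there is a thick component $\mathcal E$ of $Y(\beta_{12})$ such that $\mathcal E\times\kappa\subset V_2$ is in the spin class of $\mathcal C$. By Lemma 4.5, $\mathcal E\times\kappa$ lies in a thick component of $Y(\beta_2)$, and this component must be $\mathcal C$.

The points of $\mathcal D$ over $\mathcal E\times\kappa$ belong to $O_1$ and have label $\kappa$. Since $\mathcal E$ is thick, they lie in a thick component of $O_1$. So $\mathcal D$ meets every thick component of $O_1$ in its spin class.

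Therefore the remaining components of $O_1\cup O_2$ correspond bijectively to the $2^n$ spin classes. Proposition 4.3 completes the proof. ∎

## §5. Reduction of antichain counting to arbitrary pairs of cells

**5.1. Lemma.** *Given $w_1,\dots,w_k\in S_r$ with $k\ge2$, there are explicit $u,v,w\in S_{kr}$ such that*
$$U(u,v,w)\cong Y(w_1\cdots w_k)\times B_r^{\,k-1},$$
*where $B_r\subset GL_r(\mathbb R)$ is the group of upper triangular matrices.*

*Proof.* Use blocks of size $r$. Let $v=w$ reverse the order of the blocks while preserving the order inside each. Take $f=B$ and $g=wB$. The cell of $g$ then consists of the flags $XB$ with $X$ block lower unitriangular.

Let $u$ have the blocks $w_k,\dots,w_2$ on the block subdiagonal, from top to bottom, and the block $w_1$ in the upper right corner. An invertible matrix lies in $BuB$ if and only if:

- its blocks below the subdiagonal vanish;
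- its subdiagonal blocks $A_k,\dots,A_2$ satisfy $A_j\in B_rw_jB_r$;
- the lower left block of its inverse lies in $B_rw_1^{-1}B_r$.

Indeed, these conditions are invariant under $B\times B$, and elimination with the pivots $A_j$ reduces any matrix satisfying them to $u$.

For $X$ as above, the lower left block of $X^{-1}$ is $\pm A_2\cdots A_k$. Hence
$$U(u,v,w)\cong\{(A_1,\dots,A_k):\ A_j\in B_rw_jB_r,\ A_1\cdots A_k=1\}.$$
The flags $A_1\cdots A_jB_r$ form a closed gallery. Given that gallery, the $k-1$ intermediate products are arbitrary representatives of these flags, and (1) provides a continuous choice of representatives. ∎

An ordering of the pairs $(i,j)$ with $i<j$ is *convex* if $(i,k)$ lies between $(i,j)$ and $(j,k)$ whenever $i<j<k$.

**5.2. Lemma.** *Let $U$ be the upper unitriangular matrix with $U_{ik}=\xi_i\zeta_k$ for $i<k$. For any convex ordering, $U$ is the ordered product of the matrices $1+c_{ik}E_{ik}$, where*
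$$c_{ik}=\xi_i\zeta_k\prod_{j\in S(i,k)}(1-\xi_j\zeta_j),\qquad S(i,k)=\{j:\ i<j<k,\ (i,j)\text{ precedes }(i,k)\}.$$

*Proof.* For the reverse lexicographic ordering, all the sets $S(i,k)$ are empty and the claim is clear. Convex orderings correspond to reduced words for $w_0$, so they are connected by braid moves. A 2-move changes nothing.

A 3-move replaces the consecutive pairs $(j,k),(i,k),(i,j)$ by the same pairs in the opposite order. It adds $j$ to $S(i,k)$ and replaces $c_{ik}$ by $c_{ik}-c_{ij}c_{jk}$. Since the three pairs are consecutive, convexity gives $S(i,k)=S(i,j)\sqcup S(j,k)$ before the move. Hence $c_{ij}c_{jk}=c_{ik}\xi_j\zeta_j$, and the formulas for the two orderings give the same product. ∎

**5.3. Proposition.** *Let $(\mathcal P,\prec)$ be the intersection of three linear orders on $r$ elements. There are explicit $w_1,\dots,w_7\in S_{r+1}$ such that $Y(w_1\cdots w_7)$ is homotopy equivalent to*
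$$Z_{\mathcal P}=\{(x,y)\in\mathbb R^{\mathcal P}\times\mathbb R^{\mathcal P}:\ 1+x_iy_i\ne0\text{ for all }i,\quad x_iy_j=0\text{ for all }j\prec i\}.$$

*Proof.* For $\nu\in\mathbb Z/3$, choose a generic function $h_\nu$ on $\mathcal P$ that increases along the $\nu$th order. Let $f_\nu$ be the corresponding coordinate flag in $\mathbb R^r$, numbered so that $f_0$ is standard. For a *root* $\alpha=(i,j)$, $i\ne j$, put $h_\nu(\alpha)=h_\nu(j)-h_\nu(i)$. The unipotent group $N_\nu$ fixing $f_\nu$ consists of the matrices $1+\sum c_\alpha E_\alpha$, with the sum over the roots satisfying $h_\nu(\alpha)>0$.

Take $w_1=w_3=s_r\cdots s_1$ and $w_2=w_4=s_1\cdots s_r$. Take $w_{5+\nu}=\operatorname{pos}(f_\nu,f_{\nu+1})\in S_r$ for $\nu=0,1,2$.

**Step 1.** By (1), the first four steps of a gallery lead to the flag of
$$\begin{pmatrix}1+x'y&x'\\y&1\end{pmatrix}\begin{pmatrix}1+xy'&x\\y'&1\end{pmatrix},$$
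where $x,x'$ are columns and $y,y'$ are rows. The last three steps do not move the hyperplane of the flag, so the lower left block $y+(1+yx)y'$ must vanish. This forces $1+yx\ne0$ and determines $y'$. The upper left block is then $(1+xy)^{-1}$, and $x'$ is free.

After translation by $1+xy$, what remains is a gallery of type $w_5w_6w_7$ from $f_0$ to $(1+xy)f_0$. It can be written as
$$f_0,\quad n_0f_1,\quad n_0n_1f_2,\quad n_0n_1n_2f_0,\qquad n_\nu\in N_\nu,$$
and the choices of the $n_\nu$ form a bundle with contractible fibers. The condition at the end reads $n_0n_1n_2\,t\,n'=1+xy$, with $t$ diagonal and $n'\in N_0$. Conjugating by $n'$ absorbs it into $n_0$, $x$ and $y$. So $Y(w_1\cdots w_7)$ is homotopy equivalent to the set of solutions of
$$n_0n_1n_2\,t=1+xy. \tag{6}$$

**Step 2.** This step imitates the passage from Stokes filtrations to Stokes matrices; compare [B]. Let $\nu(\alpha)$ be the index at which $h_\nu(\alpha)$ is largest. Let $N'_\nu\subset N_\nu$ be the subgroup given by the roots of $N_\nu$ with $\nu(\alpha)=\nu$. Let $\Gamma_\nu$ be the set of matrices in $N_{\nu-1}\cap N_\nu$ that involve only roots with $\nu(\alpha)\in\{\nu-1,\nu\}$. We claim that, for each $t$, the formulas
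$$n_0=\gamma_0n_0'\gamma_1^{-1},\qquad n_1=\gamma_1n_1'\gamma_2^{-1},\qquad n_2=\gamma_2n_2'\,t\gamma_0^{-1}t^{-1}$$
define a triangular change of coordinates from $\prod(\Gamma_\nu\times N'_\nu)$ to $\prod N_\nu$.

To each pair $(\nu,\alpha)$ with $h_\nu(\alpha)>0$ attach one unknown, of *weight* $h_\nu(\alpha)$. If $\nu(\alpha)=\nu$, it is the $\alpha$-entry of $n'_\nu$. If $\nu(\alpha)=\nu-1$ or $\nu+1$, it is the $\alpha$-entry of $\gamma_\nu$ or $\gamma_{\nu+1}$, respectively. This lists every unknown exactly once.

An $\alpha$-entry of $\gamma_\nu$, $n'_\nu$ or $\gamma_{\nu+1}$ has weight at most $h_\nu(\alpha)$, with equality only for the unknown attached to $(\nu,\alpha)$. Also, $h_\nu$ is additive and positive on the roots of $N_\nu$. So the $\alpha$-entry of $n_\nu$ is a nonzero multiple of that unknown plus a polynomial in unknowns of smaller weight. This proves the claim.

In (6) the factors $\gamma_1,\gamma_2$ cancel, and $\gamma_0$ is absorbed into $x$ and $y$. So we may restrict (6) to $n_\nu\in N'_\nu$.

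**Step 3.** Put $\omega=e^{2\pi\sqrt{-1}/3}$, and order all roots by the argument of $\sum_\nu\omega^\nu h_\nu(\alpha)$ in $(-\pi/3,\,5\pi/3)$. The roots with $\nu(\alpha)=0,1,2$ occupy three consecutive sectors. Hence choosing $n_0,n_1,n_2$ amounts to choosing the coefficients in the ordered product $\prod_\alpha(1+c_\alpha E_\alpha)$. The only restriction is that $c_\alpha=0$ when all three $h_\nu(\alpha)$ are negative, that is, $c_{ij}=0$ for $j\prec i$.

Renumber $\mathcal P$ so that the first half of the roots consists of the pairs $(i,j)$ with $i<j$. Each half is convexly ordered. Equation (6) now expresses $1+xy$ as the product of an upper unitriangular matrix and a lower triangular one.

Such a decomposition exists if and only if all the numbers $D_j=1+\sum_{k\ge j}x_ky_k$ are nonzero, and it is then unique. Gaussian elimination gives $1+xy=U\,t\,U'$, where $U$ is upper and $U'$ is lower unitriangular, with
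$$U_{ij}=x_iy_j/D_j,\qquad U'_{ji}=x_jy_i/D_j\qquad(i<j).$$
Put $D_{r+1}=1$. Then $1-x_jy_j/D_j=D_{j+1}/D_j\ne0$. Applying Lemma 5.2 to $U$ and to the transpose of $U'$, we find that every $c_{ij}$ is $x_iy_j$ times a nonzero factor. So the solution set is
$$\{D_j\neq0\text{ for all }j,\quad x_iy_j=0\text{ for }j\prec i\}.$$
The substitution $y_j\mapsto y_j/D_{j+1}$ identifies it with $Z_{\mathcal P}$. ∎

**5.4. Proof of the Hardness Theorem.** On $Z_{\mathcal P}$ the set $A=\{i:1+x_iy_i<0\}$ is locally constant. So are the signs of $x_i$ for $i\in A$. Since $x_iy_i\ne0$ for $i\in A$, the set $A$ is an antichain.

Fix an antichain $A$ and these signs. Scaling the coordinates outside $A$ to zero retracts the corresponding part of $Z_{\mathcal P}$ onto a product of the convex regions $\{\pm x_i>0,\ x_iy_i<-1\}$. So $Z_{\mathcal P}$ has $\sum_A2^{|A|}$ components. The group $B_{r+1}$ has $2^{r+1}$ components, and part (a) follows from 5.1 and 5.3.

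For part (b) we use two known results. By Schnyder's theorem [Sc], the vertex–edge incidence poset of a planar graph is the intersection of three linear orders, and these can be found in polynomial time. By Vadhan's theorem [V], counting the vertex covers of a planar graph is $\#P$-hard.

In the incidence poset, replace each vertex by a chain of $k$ elements and each edge by a chain of $l$ elements. The result is again an intersection of three linear orders. For this poset,
$$\sum_A2^{|A|}=\sum_{S}(2k)^{|S|}(1+2l)^{e(S)},$$
where $S$ runs over the sets of vertices and $e(S)$ is the number of edges with no end in $S$. Polynomially many pairs $(k,l)$ determine the polynomial $\sum_S\lambda^{|S|}\mu^{e(S)}$ by interpolation. Its value at $(1,0)$ is the number of vertex covers.

Finally, given a triple in $S_{n'}$, take the direct sum of each permutation with the longest element of $S_{n-n'}$, where $n\ge n'+6$. This multiplies the intersection by $U^{n-n'}$, and hence multiplies the number of components by $3\cdot 2^{n-n'-1}$. The new triple has $d\le3nn'$, which is at most $n^{1+\varepsilon}$ once $n\ge(3n')^{1/\varepsilon}$. ∎

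## §6. Final remarks

**6.1. Singularities and sharpness.** Take $u=v=w=H$ with $m\ge2$ and $p\ge1$. The description (5) holds for every such $p$, with $R=1$. For $m=2$ it is the quadric cone $\sum_kC_{2k}T_{k1}=0$, and $Y'$ contains points with $C=T=0$. So singular intersections occur already for $d=3$.

Now let $p<m$, that is, $n<3m$. The upper triangular matrix $CT$ has rank at most $p$, so the diagonal entries of $1-CT$ cannot all be negative. These entries are ratios of consecutive leading principal minors of $G$. The signs of these minors record the image of the spin invariant for the covering $SO(n)\to Fl_n$. Hence the spin invariant omits some of its values, and the conclusion of the Main Theorem fails.

**6.2. What remains open.** We have not settled the range $3m\le n<3m+6$, and the constant in the Corollary is probably not optimal. Its linear order is optimal. Indeed, if $u$ is the longest element of $S_{n-1}$, then $U(u,w_0,w_0)\cong U^{n-1}$ has $d=n-1$, and for $n\ge7$ it has only $3\cdot2^{n-2}$ components.

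**Question.** *For large $n$, does $U(u,v,w)$ have $3\cdot2^{n-1}$ connected components whenever $d\le n-2$?*

## References

[AS] E. Alves, N. C. Saldanha, *On the homotopy type of intersections of two real Bruhat cells*, arXiv:2012.11651.

[B] P. Boalch, *Topology of the Stokes phenomenon*, arXiv:1903.12612.

[CGGLSS] R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, J. Simental, *Cluster structures on braid varieties*, arXiv:2207.11607.

[D] V. Deodhar, *On some geometric aspects of Bruhat orderings. I*, Invent. Math. **79** (1985), 499–511.

[GSV] M. Gekhtman, M. Shapiro, A. Vainshtein, *Cluster algebras and Poisson geometry*, Mosc. Math. J. **3** (2003), 899–934.

[L] G. Lusztig, *Total positivity in reductive groups*, in: Lie Theory and Geometry, Birkhäuser, 1994, 531–568.

[R] K. Rietsch, *Intersections of Bruhat cells in real flag varieties*, Internat. Math. Res. Notices (1997), no. 13, 623–640.

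[Sc] W. Schnyder, *Planar graphs and poset dimension*, Order **5** (1989), 323–343.

[Se] A. Seven, *Orbits of groups generated by transvections over $\mathbb F_2$*, J. Algebraic Combin. **21** (2005), 449–474.

[SSV1] B. Shapiro, M. Shapiro, A. Vainshtein, *Connected components in the intersection of two open opposite Schubert cells in $SL_n(\mathbb R)/B$*, Internat. Math. Res. Notices (1997), no. 10, 469–493.

[SSV2] B. Shapiro, M. Shapiro, A. Vainshtein, *Skew-symmetric vanishing lattices and intersections of Schubert cells*, Internat. Math. Res. Notices (1998), no. 11, 563–588.

[SSV3] B. Shapiro, M. Shapiro, A. Vainshtein, *Topology of intersections of Schubert cells and Hecke algebra*, Discrete Math. **153** (1996), 305–318.

[SSVZ] B. Shapiro, M. Shapiro, A. Vainshtein, A. Zelevinsky, *Simply-laced Coxeter groups and groups generated by symplectic transvections*, Michigan Math. J. **48** (2000), 531–551; arXiv:math/9906203.

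[SW] L. Shen, D. Weng, *Cluster structures on double Bott–Samelson cells*, Forum Math. Sigma **9** (2021), e66.

[V] S. Vadhan, *The complexity of counting in sparse, regular, and planar graphs*, SIAM J. Comput. **31** (2001), 398–427.

[Z] A. Zelevinsky, *Connected components of real double Bruhat cells*, Internat. Math. Res. Notices (2000), no. 21, 1131–1154.
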